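\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sinf}{S^1_\infty}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\title[A short proof of incoherence]{A short proof of dynamical
incoherence in Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Partial hyperbolicity, dynamical coherence, Seifert manifolds,
measured laminations.}
\subjclass[2020]{37D30, 57R30, 37E30}

\begin{document}

\begin{abstract}
Barthelm\'e, Fenley, Frankel and Potrie proved that a partially hyperbolic
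diffeomorphism of a Seifert manifold is dynamically incoherent whenever its
action on the base has a pseudo-Anosov component. We give a short proof.
In a suitable cover, connectedness produces a bounded forward orbit in every
center-stable leaf, while the pigeonhole principle allows such orbits in only
countably many leaves.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed 3-manifold. A diffeomorphism $f\colon M\to M$ is
\emph{partially hyperbolic} when $TM$ is the sum of three continuous
$Df$-invariant line bundles $E^s$, $E^c$, $E^u$ and, for some $m>0$ and at
every point,
\[
\|Df^m|_{E^s}\|<\|Df^m|_{E^c}\|<\|Df^m|_{E^u}\|,
\qquad
\|Df^m|_{E^s}\|<1<\|Df^m|_{E^u}\|.
\]
The bundles $E^s$ and $E^u$ are always tangent to invariant foliations
\cite{HPS}. If the same holds for $E^s\oplus E^c$ and $E^c\oplus E^u$, then
$f$ is called \emph{dynamically coherent}, and these two foliations are
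written $\cW^{cs}$ and $\cW^{cu}$.

The first incoherent examples in dimension three were found on the torus by
Rodriguez Hertz, Rodriguez Hertz and Ures \cite{HHU}. Bonatti, Gogolev,
Hammerlindl and Potrie \cite{BGHP} then built robustly incoherent examples on
unit tangent bundles of surfaces. Barthelm\'e, Fenley, Frankel and Potrie
showed that in those examples the isotopy class alone forces incoherence.
The purpose of this note is to give a simpler proof of their theorem.

\begin{thmintro}[\cite{BFFP}]\label{t.main}
Let $M$ be a Seifert 3-manifold with hyperbolic base. No partially hyperbolic
diffeomorphism of $M$ whose action on the base has a pseudo-Anosov component
is dynamically coherent.
\end{thmintro}

As in \cite{BFFP}, the hypothesis on $M$ means that a finite cover of $M$ is a
circle bundle over a surface of genus at least two, and the action on the base
is read in such a cover. It has a \emph{pseudo-Anosov component} if an iterate
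is isotopic to a map that preserves an essential subsurface and is
pseudo-Anosov there. Nothing is assumed about the rest of the surface.

The proof in \cite{BFFP} uses Nielsen theory to find a lift of the base map
with exactly four fixed points at infinity, all super attracting or super
repelling. A crossing argument, run forwards and backwards, gives a compact
invariant set that meets every center-stable leaf. A closing argument then
gives a periodic leaf, and a Lefschetz index computation shows that all
periodic leaves are repelling, which cannot happen on a circle of leaves.
The later work of Fenley and Potrie \cite{FP} also builds on super attracting
points.

We keep the starting point of \cite{BFFP}: the horizontality theorem of
\cite{HaPS}, the cover $\HH\times S^1$, and the idea of playing orbits that do
not escape against the expansion along $E^u$. None of the steps in the previous
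paragraph is needed, and we use no result from \cite{BFFP}. There are two
simplifications. First, a bounded \emph{forward} orbit in each leaf is enough,
and no uniformity in the leaf is required. The transverse measures of the
pseudo-Anosov component supply such an orbit by connectedness
(Sections~\ref{s.coord} and~\ref{s.bounded}). Second, once these orbits exist,
a pigeonhole argument finishes the proof without any periodic point or periodic
leaf of $f$ (Section~\ref{s.proof}).

Both arguments have classical ancestors. Using transverse measures as expanding
and contracting coordinates that absorb bounded errors is the mechanism of the
global shadowing of Handel \cite{Handel} and Fathi \cite{Fathi}, which goes back
to Franks \cite{Franks} on the torus; see \cite{Militon} for one-sided
shadowing. Those works treat maps isotopic to a pseudo-Anosov or Anosov map of
the whole surface. To allow reducible classes, we extend the coordinates to the
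circle at infinity. The connectedness step is an instance of Wa\.zewski's
principle. The final count resembles the proof that a compact space with a
positively expansive homeomorphism is finite \cite{CK}.

\section{Setting and quoted results}\label{s.prelim}

Suppose that Theorem~\ref{t.main} fails for $f$. Some iterate of $f$ lifts to
any given finite cover. Coherence and the existence of a pseudo-Anosov
component both survive lifting and iterating. So we may assume throughout that:
\begin{itemize}
\item $p\colon M\to S$ is an orientable circle bundle over a closed orientable
hyperbolic surface;
\item $f$ is dynamically coherent, and $E^s$, $E^c$, $E^u$ have orientations
preserved by $Df$;
\item $p\circ f$ is homotopic to $h\circ p$, where $h$ is a homeomorphism of
$S$ with a pseudo-Anosov component.
\end{itemize}
Here $h$ represents the action on the base, that is, the automorphism induced by
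$f$ on the quotient $\pi_1(S)$ of $\pi_1(M)$ by its center. The homotopy exists
because $S$ is aspherical.

We quote two results. The first is \cite[Theorem~3.1]{HaPS}, combined with the
theorem of Thurston and Brittenham recalled in \cite[Section~2]{HaPS}. It uses
only the first two assumptions.

\begin{teo}[Hammerlindl--Potrie--Shannon]\label{t.horizontal}
After composing $p$ with a homeomorphism of $M$ isotopic to the identity, the
foliation $\cW^{cs}$ is transverse to the fibers of $p$.
\end{teo}

Let $\hat p\colon\hat M\to\HH$ be the pullback of this bundle to the universal
cover of $S$. Thus $\hat M$ is a cover of $M$, to which we lift the metric and
the foliations, and $\hat p$ is proper. A leaf of a foliation transverse to
compact fibers covers the base. Hence $\hat p$ maps each leaf of
$\hat\cW^{cs}$ homeomorphically onto $\HH$. In particular, \emph{the leaves of
$\hat\cW^{cs}$ are closed in $\hat M$, and there are uncountably many of them},
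one for each point of a fiber.

The second result concerns only the surface. Write $\cD=\HH\cup\Sinf$ for the
closed disk. A lift $g$ to $\HH$ of a homeomorphism of $S$ is a quasi-isometry
and extends to a homeomorphism of $\cD$. For a geodesic $\ell$, let $g_*\ell$ be
the geodesic with the same endpoints as $g(\ell)$. By the Morse lemma there is
$B=B(g)$ such that
\begin{equation}\label{e.morse}
d(z,g_*\ell)\le B\quad\text{for every geodesic $\ell$ and every $z\in g(\ell)$.}
\end{equation}
We regard a \emph{measured lamination} as a locally finite, $\pi_1(S)$-invariant
Borel measure $\mu$ on the space of geodesics of $\HH$, whose support consists
of pairwise disjoint geodesics, called \emph{leaves}. Since $S$ is compact,
\begin{equation}\label{e.mass}
\sup_{y\in\HH}\mu\{\ell : d(y,\ell)\le r\}<\infty\quad\text{for every $r>0$.}
\end{equation}

\begin{teo}[Thurston]\label{t.thurston}
There are a lift $g$ of a positive iterate of $h$, a number $\lambda>1$, and
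measured laminations $\mu^s$, $\mu^u$ with respective leaves $\ell^s$, $\ell^u$,
such that:
\begin{enumerate}
\item $\mu^s(g_*A)=\lambda\,\mu^s(A)$ and $\mu^u(g_*A)=\lambda^{-1}\mu^u(A)$
for every Borel set $A$ of geodesics;
\item $\ell^s$ and $\ell^u$ cross, and $g$ fixes their four endpoints;
\item each of $\ell^s$, $\ell^u$ is a limit, from both sides, of leaves of its
own lamination.
\end{enumerate}
\end{teo}

This is the usual description of a pseudo-Anosov component near a regular
periodic point. Indeed, the statement depends only on the isotopy class, so we
may put an iterate of $h$ in Thurston's normal form \cite{Thurston,FLP}.
Replace the lifted leaves of the two invariant measured foliations of the
component by the geodesics with the same ends. This gives measured laminations
satisfying (i). Nonsingular leaves become leaves accumulated from both sides,
and crossing leaves become crossing geodesics \cite{Levitt,CB}. Periodic points
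are dense in the component \cite[Expos\'e~9]{FLP}, so we can pick one that is
not a singularity (boundary components are collapsed to points and counted as
singularities). Its stable and unstable leaves are nonsingular, because
singularities are periodic and a leaf carries at most one periodic point. Take
an iterate fixing this point and its four half-leaves, and let $g$ be the lift
fixing a lift of the point. The two leaves through it give $\ell^s$ and
$\ell^u$.

Replacing $f$ and $h$ by the same iterate, we assume that $g$ lifts $h$. Lift
the homotopy from $h\circ p$ to $p\circ f$ to a homotopy of maps $\hat M\to\HH$
starting at $g\circ\hat p$. It ends at $\hat p\circ\hat f$ for a lift
$\hat f\colon\hat M\to\hat M$ of $f$. This lift is a diffeomorphism, since $f_*$
preserves the center $\pi_1(\hat M)$ of $\pi_1(M)$. As $M$ is compact, there is
$C>0$ with
\begin{equation}\label{e.C}
d\bigl(\hat p(\hat f(x)),\,g(\hat p(x))\bigr)\le C
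\quad\text{for all $x\in\hat M$.}
\end{equation}

\section{Constructing coordinates on the closed disk}\label{s.coord}

We use the signed transverse distances to $\ell^s$ and to $\ell^u$. In the
reducible case, bounding both distances does not confine a point of $\HH$ to a
compact set. This is why we also define them at infinity.

\begin{lema}\label{l.coord}
There are functions $u,v\colon\cD\to[-\infty,\infty]$, finite on $\HH$, with the
following properties.
\begin{enumerate}
\item\label{i.lsc} The functions $|u|$ and $|v|$ are lower semicontinuous. For
every $R>0$, the sets $\{u>R\}$ and $\{u<-R\}$ are open and meet $\HH$.
\item\label{i.boundary} On $\Sinf$, we have $u\circ g=\lambda u$ and
$v\circ g=\lambda^{-1}v$, and $u$ and $v$ have no common zero.
\item\label{i.coarse} There is $C'>0$ such that, if $x,y\in\HH$ and
$d(y,g(x))\le C$, then
\[
|u(y)-\lambda u(x)|\le C'\quad\text{and}\quad|v(y)-\lambda^{-1}v(x)|\le C'.
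\]
\end{enumerate}
\end{lema}

\begin{proof}
Let $H_+$ and $H_-$ be the components of $\cD\setminus\overline{\ell^s}$. For a
leaf $\ell\ne\ell^s$ of $\mu^s$, let $H(\ell)$ be the component of
$\cD\setminus\overline{\ell}$ that misses $\ell^s$. It lies in $H_+$ or in
$H_-$. Let $\chi_\ell$ be equal to $+1$ or $-1$ on $H(\ell)$, accordingly, and
to $0$ elsewhere. Put $\chi_{\ell^s}=0$ and
\[
u(z)=\int\chi_\ell(z)\,d\mu^s(\ell).
\]
Thus $|u(z)|$ is the measure of the leaves separating $z$ from $\ell^s$, and the
sign records the side. It is finite for $z\in\HH$ by \eqref{e.mass}. Define $v$
in the same way from $\mu^u$ and $\ell^u$. We argue for $u$; for $v$, replace
$\lambda$ by $\lambda^{-1}$.

\smallskip
(\ref{i.boundary}) The map $g$ preserves both arcs $H_\pm\cap\Sinf$, since each
contains an endpoint of $\ell^u$. Therefore
\begin{equation}\label{e.chi}
\chi_{g_*\ell}(g(\xi))=\chi_\ell(\xi)\quad\text{for $\xi\in\Sinf$.}
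\end{equation}
Theorem~\ref{t.thurston}(i) gives the change of variables
\begin{equation}\label{e.change}
u(y)=\lambda\int\chi_{g_*\ell}(y)\,d\mu^s(\ell)\quad\text{for $y\in\cD$,}
\end{equation}
and so $u\circ g=\lambda u$ on $\Sinf$. If $\xi\in H_\pm\cap\Sinf$, then
Theorem~\ref{t.thurston}(iii) gives a leaf $\ell$ with $\xi\in H(\ell)$. All
leaves near $\ell$ have this property, so $\pm u(\xi)>0$. Thus the only zeros of
$u$ on $\Sinf$ are the endpoints of $\ell^s$. Those of $v$ are the endpoints of
$\ell^u$, which are different points.

\smallskip
(\ref{i.lsc}) Each $|\chi_\ell|$ is the indicator of an open set, so $|u|$ is
lower semicontinuous by Fatou's lemma. Hence
$\{\pm u>R\}=H_\pm\cap\{|u|>R\}$ is open in $\cD$. It contains $g^n(\xi)$ for
$\xi\in H_\pm\cap\Sinf$ and $n$ large, so it also meets $\HH$.

\smallskip
(\ref{i.coarse}) Let $\ell$ be a leaf with $d(y,g_*\ell)>B+C$. Follow the
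geodesic segment from $g(x)$ to $y$, and then the ray from $y$ that moves
orthogonally away from $g_*\ell$, up to its endpoint $\xi\in\Sinf$. This path
stays at distance greater than $B$ from $g_*\ell$. By \eqref{e.morse} it misses
both $\overline{g_*\ell}$ and $g(\overline\ell)$. Using \eqref{e.chi}, we get
\[
\chi_{g_*\ell}(y)=\chi_{g_*\ell}(\xi)=\chi_\ell(g^{-1}(\xi))=\chi_\ell(x).
\]
So only the remaining leaves contribute to $u(y)-\lambda u(x)$, and
\eqref{e.change} gives
\begin{align*}
|u(y)-\lambda u(x)|&\le 2\lambda\,\mu^s\{\ell : d(y,g_*\ell)\le B+C\}\\
&=2\,\mu^s\{\ell : d(y,\ell)\le B+C\}.
\end{align*}
By \eqref{e.mass} this is bounded independently of $y$.
\end{proof}

\section{Finding a bounded orbit in every center-stable leaf}\label{s.bounded}

\begin{prop}\label{p.bounded}
Every leaf $L$ of $\hat\cW^{cs}$ contains a point whose forward orbit under
$\hat f$ is relatively compact in $\hat M$.
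\end{prop}

\begin{proof}
For $x\in L$ and $n\ge0$ write $z_n(x)=\hat p(\hat f^n(x))$. By \eqref{e.C},
Lemma~\ref{l.coord}(\ref{i.coarse}) applies to consecutive terms of this
sequence. Put $R=C'/(\lambda-1)$. If $u(z_n)>R$, then
$u(z_{n+1})>\lambda R-C'=R$. Likewise, $u(z_n)<-R$ implies $u(z_{n+1})<-R$.
The two sets
\[
L_\pm=\{x\in L : \pm u(z_n(x))>R\text{ for some }n\ge0\}
\]
are therefore disjoint. They are open and nonempty, by
Lemma~\ref{l.coord}(\ref{i.lsc}) and because $\hat p(L)=\HH$. Since $L$ is
connected, some $x\in L$ lies in neither. For this $x$ the sequence $u(z_n)$ is
bounded. So is $v(z_n)$, because $|v(z_{n+1})|\le\lambda^{-1}|v(z_n)|+C'$.

Let $\Omega$ be the set of accumulation points of $(z_n)$ in $\Sinf$. By lower
semicontinuity, $|u|$ and $|v|$ are bounded on $\Omega$. Moreover, $\Omega$ is
invariant under $g$ and $g^{-1}$. Indeed, $d(z_{n+1},g(z_n))\le C$ for all $n$,
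so $z_{n_j}\to\xi\in\Sinf$ implies $z_{n_j+1}\to g(\xi)$ and
$g(z_{n_j-1})\to\xi$. Consequently, for any $\xi\in\Omega$, the numbers
\[
\lambda^n|u(\xi)|=|u(g^n(\xi))|\quad\text{and}\quad
\lambda^n|v(\xi)|=|v(g^{-n}(\xi))|
\]
stay bounded as $n\to+\infty$. This forces $u(\xi)=v(\xi)=0$, which
Lemma~\ref{l.coord}(\ref{i.boundary}) forbids. Hence $\Omega$ is empty and
$(z_n)$ is bounded in $\HH$. As $\hat p$ is proper, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

There are uncountably many leaves, and $\hat M$ is exhausted by countably many
compact sets. By Proposition~\ref{p.bounded}, one compact set $K\subset\hat M$
therefore contains the forward orbits of points from infinitely many different
leaves of $\hat\cW^{cs}$.

By transversality and the compactness of $M$, there is $\eps>0$ with the
following property: if $a,b\in\hat M$ and $d(a,b)<\eps$, then an unstable arc of
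length at most $1$ joins $a$ to the center-stable leaf of $b$. Cover $K$ by $N$
sets of diameter less than $\eps$. Choose $N+1$ points, on different leaves,
whose forward orbits lie in $K$. At each time $n\ge0$, two of these orbits are
in the same set of the cover. So two of the points, say $x$ and $y$, satisfy
\[
d(\hat f^n(x),\hat f^n(y))<\eps\quad\text{for infinitely many $n$.}
\]

Let $L$ be the leaf through $y$. For each such $n$, an unstable arc of length at
most $1$ joins $\hat f^n(x)$ to $\hat f^n(L)$. Its image under $\hat f^{-n}$
joins $x$ to $L$, and has length tending to $0$ as $n\to\infty$. Since $L$ is
closed, $x\in L$. But $x$ and $y$ were chosen on different leaves. This
contradiction proves Theorem~\ref{t.main}.\qed

\section{Further comments}

Once Theorem~\ref{t.horizontal} has been applied, the proof uses neither
$\cW^{cu}$ nor the dynamics inside center-stable leaves. It does not use that
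the fiber is a circle either. With unstable disks in place of arcs, it gives the
following statement in higher dimensions. Let $p\colon M\to S$ be a bundle with
closed connected fibers of positive dimension. Let $f$ be partially hyperbolic,
with $\dim E^s=\dim E^c=1$, and with $p\circ f$ homotopic to $h\circ p$ for some
homeomorphism $h$ having a pseudo-Anosov component. Then no $f$-invariant
foliation tangent to $E^s\oplus E^c$ is transverse to the fibers.

The pseudo-Anosov component enters only through Lemma~\ref{l.coord}, and
$\lambda>1$ is what absorbs the error $C'$ in Proposition~\ref{p.bounded}. Like
the argument of \cite{BFFP}, this one therefore gives no information when an
iterate of the base map is a product of Dehn twists along disjoint curves.

\end{document}
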